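\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\curl}{\nabla\times}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Reconstruction of a whole obstacle from a single electromagnetic wave
over a finite time interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A current in a small ball produces one electromagnetic wave, and the electric
field is recorded on the same ball for a time $T$. For a perfectly reflecting
obstacle with Lipschitz boundary, we give a formula that recovers every point of
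the surface whose distance from the ball, measured around the obstacle, is less
than $T/2$. The shadow side and the walls of open cavities are included. For
perfect conductors the time is optimal, and the single wave carries as much
information as all the waves that can be sent from the ball. The formula
continues the recorded field, by an explicit series, along the flow lines of its
own energy. For an obstacle with an unknown Leontovich boundary condition, a
second family of lines gives enclosures that are valid for every $T$ and shrink
to the obstacle as $T\to\infty$.

\noindent
AMS: 35R30, 35L50, 35Q61, 78A46
\end{abstract}

\section{Introduction}

We study an inverse obstacle scattering problem for Maxwell's equations in which
only one wave is used. A small antenna near an unknown obstacle is switched on at
$t=0$ and records the field for a finite time. Ikehata \cite{I1} formulated this
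model of a radar measurement and extracted from it the distance to the obstacle.
Our aim is to extract the obstacle itself.

The setting is the following. Let $D\subset\R^3$ be a bounded open set, possibly
empty, with Lipschitz boundary, such that $\Omega=\R^3\setminus\overline D$ is
connected. The unit normal $\nu$ on $\partial D$ points into $\Omega$. Let $B$ be
the open ball with centre $p$ and radius $\eta$, and assume that
$\overline B\subset\Omega$. We choose units in which the permittivity and the
permeability equal $1$. The wave $u=(E,H)$ solves
\begin{equation}\label{max}
\left\{
\begin{array}{ll}
\partial_tE-\curl H=J, \quad \partial_tH+\curl E=0 & \text{in }\Omega\times\R,\\[1mm]
E=H=0 & \text{for }t\le 0,
\end{array}
\right.
\end{equation}
with the current
\begin{equation}\label{cur}
J(x,t)=f(t)\chi_B(x)a .
\end{equation}
Here $a$ is a unit vector and $\chi_B$ is the characteristic function of $B$. The
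function $f\in L^2(\R)$ vanishes for $t<0$ and satisfies $0\in\supp f$. Each
component of $\partial D$ carries one of the conditions
\begin{equation}\label{bc}
\nu\times E=0,\qquad \nu\times H=0,\qquad
\nu\times H=\lambda\,\nu\times(E\times\nu).
\end{equation}
In the third one, the Leontovich condition, $\lambda$ is measurable and lies
between two positive constants. We call the obstacle \emph{lossless} if the third
condition does not occur, and a \emph{perfect conductor} if only the first one
occurs. Neither the boundary conditions nor the topology of $D$ are assumed known.

\medskip
{\bf Problem.} Which part of $D$ is determined by $E$ on $B\times\,]0,T[$, and
how can that part be computed?
\medskip

For a perfect conductor with $C^2$ boundary, the enclosure method of \cite{I1}
yields $\dist(D,B)$ from a single wave. It yields the points of $\partial D$
nearest to $p$ from infinitely many waves and, for smoother boundaries, the
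curvatures at such a point from two waves. The method has been extended to the
Leontovich condition \cite{I2} and to penetrable obstacles \cite{I3}; see
\cite{I4} for a survey. These formulae are governed by the first reflection. For
an obstacle hidden behind a known one, \cite{I5} gives an existence test and a
bound for the distance in the scalar case, and asks for a treatment of Maxwell's
equations.

The closest result on the whole obstacle is due to Isakov \cite{Is} and concerns
the scalar wave equation. He proved that one solution determines a sound-hard
domain in a sharp finite time, and that it determines a domain with a general
impedance condition if it is known for all times. For the Dirichlet condition see
\cite{BPD,V}. These are uniqueness or stability theorems, obtained by comparing
two obstacles in the manner of Schiffer, and the obstacle is then sought by
iteration \cite{BPD,K}. The boundary control method is constructive, but it uses
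infinitely many waves \cite{KLS,O}. The visible part of a polygon is recovered
from one pulse in \cite{BCLX}. We know of no earlier formula that gives a general
obstacle from one wave over a finite time, even in the scalar case. For Maxwell's
equations we know of no earlier uniqueness theorem of this kind.

Unique continuation of the data does not by itself locate the obstacle. The field
may continue through $\partial D$, as it does through a flat wall. It may also
satisfy the boundary condition on surfaces in free space, such as planes of
symmetry. One needs a rule, read off from the data, that says along which curves
to continue. Our method has two ingredients:

$\bullet$ a series that continues a wave along a curve, at the cost of one unit
of observation time for each unit of length;

$\bullet$ the flow lines of the energy of the wave, which serve as the curves.

\noindent
These lines cannot cross a lossless wall, and they fill the region reached by the
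wave. Their speed is at most $1$, so the data suffice to follow them up to time
$T/2$. The series is an explicit form of the Holmgren--John theorem \cite{J}. The
idea of controlling almost all flow lines by a flux estimate is borrowed from the
existence theory of Bohmian trajectories \cite{BDGPZ,TT}.

\subsection{Statement of the results}

For $x\in\Omega$ let $d(x)$ be the infimum of the lengths of the curves in
$\Omega$ that join $B$ to $x$. Since $\partial D$ is Lipschitz, nearby points
$x,y\in\Omega$ can be joined in $\Omega$ by a curve of length at most $C|x-y|$.
Hence $d$ extends continuously to $\overline\Omega$. We put $d=\infty$ on $D$.

We first prepare the data. Fix $\psi\in C^\infty(\R)$ with $\supp\psi=[0,1]$. The
wave produced by $f*\psi$ is the convolution $u*\psi$ in time, and on
$B\times\,]0,T[$ it is computed from $u$ on the same set. By Titchmarsh's
convolution theorem \cite{Ti}, $0\in\supp(f*\psi)$. In the constructions below we
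therefore assume that $f$ is smooth. Let $u^0$ be the wave for $D=\emptyset$,
which is explicit (see \eqref{dip}), and put $u^s=u-u^0$. This scattered field is
a smooth solution of the wave equation in $\Omega\times\R$. Since
$\partial_tH=-\curl E$, the data give $u^s$ and all its derivatives on
$\overline B\times\,]-\infty,T[$.

Let $Y_{lm}$ be real homogeneous harmonic polynomials of degree $l$ whose
restrictions form an orthonormal basis of $L^2(S^2)$. A smooth solution $w$ of
the wave equation in the set
$$
K(y,R,\theta)=\{(x,t): |x-y|<R,\ t<\theta-|x-y|\}
$$
is given there by
\begin{equation}\label{ser}
w(y+r\omega,t)=\sum_{l,m}\frac{2\pi r^l}{2^l\,l!}\,Y_{lm}(\omega)
\int_{-1}^1(1-s^2)^l\,\bigl(Y_{lm}(\nabla)w\bigr)(y,t+rs)\,ds
\end{equation}
for $\omega\in S^2$ (Lemma \ref{Lser}). The right-hand side uses only the
derivatives of $w$ on $\{y\}\times\,]-\infty,\theta[$.

\begin{definition}\label{Dcont}
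Let $\gamma:[\alpha,\beta]\to\R^3\setminus B$ be a Lipschitz curve with
$\gamma(\alpha)\in\partial B$. Let $\theta(\sigma)$ be $T$ minus the length of
$\gamma|_{[\alpha,\sigma]}$. We say that \emph{the data continue along $\gamma$}
if there are $\alpha=\sigma_0<\dots<\sigma_n=\beta$, radii $R_k>0$ and smooth
solutions $w_k$ of the wave equation in
$K(\gamma(\sigma_k),R_k,\theta(\sigma_k))$, $0\le k<n$, such that:

(a) $|\gamma(\sigma)-\gamma(\sigma_k)|<R_k$ for
$\sigma_k\le\sigma\le\sigma_{k+1}$;

(b) $w_k$ and $w_{k-1}$ have the same derivatives of all orders on
$\{\gamma(\sigma_k)\}\times\,]-\infty,\theta(\sigma_k)[$, where $w_{-1}=u^s$.

\noindent
The \emph{continued field} at $(\gamma(\sigma),t)$, for
$\sigma_k\le\sigma\le\sigma_{k+1}$ and $t<\theta(\sigma)$, is $u^0+w_k$.
\end{definition}

Each $w_k$ is obtained from $w_{k-1}$ by \eqref{ser}, so this notion depends on
the data alone. In particular, $\gamma$ is not required to avoid $D$.

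The energy density and the Poynting vector of a field $(E,H)$ are
$$
e=\tfrac12(|E|^2+|H|^2),\qquad S=E\times H .
$$
They satisfy $|S|\le e$.

\begin{definition}\label{Dline}
An \emph{energy line} is a $C^1$ curve $\gamma:[t_0,t_1]\to\R^3\setminus B$ with
$0<t_0<t_1<T/2$, $\gamma(t_0)\in\partial B$ and $|\gamma'|\le1$, along which the
data continue, and on which the continued field satisfies
\begin{equation}\label{ode}
e(\gamma(t),t)>0,\qquad \gamma'(t)=\frac{S(\gamma(t),t)}{e(\gamma(t),t)} .
\end{equation}
\end{definition}

Equation \eqref{ode} makes sense because $\theta(t)\ge T-(t-t_0)>t$. With
$\inf\emptyset=\infty$, we define the \emph{indicator function}
$$
I_T(x)=\lim_{r\downarrow0}\ \inf\{t: |\gamma(t)-x|<r
\text{ for some energy line }\gamma\}.
$$

\begin{theorem}\label{T1}
Let the obstacle be lossless and let $T>0$. Then, for all
$x\in\R^3\setminus\overline B$,
\begin{equation}\label{main}
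\min\{I_T(x),T/2\}=\min\{d(x),T/2\}.
\end{equation}
Moreover, $I_T=\infty$ on $D$. The set $\{x\in\partial D: d(x)<T/2\}$ consists
exactly of the points that satisfy $I_T(x)<T/2$ and are limits of points where
$I_T=\infty$. In particular, if $T>2\max_{\partial D}d$, the single wave yields
the whole of $D$.
\end{theorem}

There is no condition on the direction $a$, on curvatures, or on trapped rays. No
direct scattering problem has to be solved. The procedure has three steps.

(i) Compute $u^s$ on $\overline B\times\,]-\infty,T[$ from the data.

(ii) From each point of $\partial B\times\,]0,T/2[$ with $e>0$, solve \eqref{ode}
for as long as it is possible, re-expanding the field by \eqref{ser} on the way.

(iii) Read off $d$, and with it $\partial D$, from the earliest times at which
the lines arrive.

The next theorem shows that nothing more is contained in the data.

\begin{theorem}\label{T2}
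Let $D_1$ and $D_2$ be perfect conductors, with distance functions $d_1,d_2$, and
let $T>0$. The following are equivalent.

{\rm (i)} For the single current \eqref{cur}, $E_1=E_2$ on $B\times\,]0,T[$.

{\rm (ii)} $\min\{d_1,T/2\}=\min\{d_2,T/2\}$ on $\R^3$.

{\rm (iii)} For every current $J\in L^2(B\times\,]0,T[)^3$, $u_1=u_2$ on
$B\times\,]0,T[$.
\end{theorem}

This gives a formula of enclosure type relative to any known obstacle.

\begin{corollary}\label{C1}
Let $D\ne D_0$ be perfect conductors, with electric fields $E,E_0$ and distance
functions $d,d_0$. Put $\rho=\sup\{s:\min\{d,s\}=\min\{d_0,s\}\}$. If $T>2\rho$,
then
$$
\limsup_{\tau\to\infty}\frac1\tau\log
\Bigl\|\int_0^Te^{-\tau t}(E-E_0)\,dt\Bigr\|_{L^2(B)}=-2\rho .
$$
\end{corollary}

If $D_0=\emptyset$, then $\rho=\dist(D,B)$, the quantity found in \cite{I1}. If
$D=D_0\cup D'$ with $\overline{D_0}\cap\overline{D'}=\emptyset$, then
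$\rho=\inf_{D'}d_0$ is the distance from $B$ to the hidden obstacle $D'$,
measured around $D_0$. This is the situation of \cite{I5}.

Among the open problems of \cite{I1} are observation away from the source and the
Leontovich condition. For the first we have the following result.

\begin{corollary}\label{C2}
Let the obstacle be lossless. Let $U\subset\Omega\setminus\overline B$ be a
nonempty open set, and assume that $T'=T-\inf_Ud-2\eta$ is positive. Then
$\min\{d,T'/2\}$ can be reconstructed from $E$ on $U\times\,]0,T[$.
\end{corollary}

One might expect all points with $d(x)+\dist_\Omega(x,U)<T$ to be determined,
where $\dist_\Omega$ is the distance within $\Omega$. This is false; see Remark
\ref{Rbi}.

A Leontovich boundary absorbs energy, so energy lines can run into it. We then
use the vector fields of the Lorentz reciprocity relation,
$$
Z_{t,s}(x)=E(x,t)\times H(x,s)-E(x,s)\times H(x,t),
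$$
which are tangent to $\partial D$ whatever $\lambda$ is. A \emph{reciprocity
path} is a curve $\gamma$ along which the data continue and which consists of
finitely many arcs of the following kind. Each arc solves
$\gamma'=Z_{t,s}(\gamma)$ for the continued field, with some fixed
$t,s<T-\text{length}(\gamma)$. Let $O_T$ be the set of end points of reciprocity
paths.

\begin{theorem}\label{T3}
Let the boundary conditions be any of those in \eqref{bc}. The sets $O_T$
increase with $T$ and are contained in $\Omega$. Their union has full measure in
$\Omega\setminus\overline B$. Consequently, the sets
$D_T=\R^3\setminus\overline{B\cup O_T}$ contain $D$ for every $T$ and decrease
with $T$, and $D$ is the interior of $\bigcap_{T>0}D_T$. The data for all $T$
also determine the type of each component of $\partial D$, and $\lambda$ if it is
continuous.
\end{theorem}

Perfectly matched surfaces, $\lambda=1$, are allowed. Unlike Theorem \ref{T1},
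this theorem is exact only in the limit $T\to\infty$.

The paper is arranged as follows. Section 2 collects facts about the wave: its
continuation, its front and its behaviour near $\partial D$. Theorem \ref{T1} is
proved in Section 3, Theorem \ref{T2} and the corollaries in Section 4, and
Theorem \ref{T3} in Section 5. Section 6 lists some open questions. Two lemmas
that rest on classical material are proved in the Appendix.

\section{Preliminary facts about the wave}

\subsection{The direct problem and the incident wave}

Let $X=L^2(\Omega)^6$ and $A(E,H)=(\curl H,-\curl E)$. The domain of $A$ consists
of the pairs in $H(\mathrm{curl},\Omega)^2$ that satisfy \eqref{bc}, with
tangential traces in $L^2$ on the union $\Gamma$ of the Leontovich components. It
is standard that $A$ generates a contraction semigroup and that
\begin{equation}\label{diss}
\langle Au,u\rangle=-\int_\Gamma\lambda|\nu\times E|^2\,dS .
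\end{equation}
In the lossless case $A$ is skew-adjoint. See \cite{M} for the Green formula and
the variational problem that are needed. With $b=(\chi_Ba,0)$, the solution of
\eqref{max} is
$$
u(t)=\int_0^tf(t-s)e^{sA}b\,ds .
$$
As $f$ is smooth, $u$ is a smooth function of $t$ with values in the domain of
$A$. The field $u^s$ solves the homogeneous Maxwell system in $\Omega\times\R$
and vanishes for $t\le0$. It is therefore divergence free and solves the wave
equation. It is smooth in $t$, and so smooth in $(x,t)$ by elliptic regularity.

\begin{lemma}\label{Lspeed}
If $\varphi\in X$ vanishes outside a set $F\subset\Omega$, then $e^{tA}\varphi$
vanishes where $\dist_\Omega(x,F)>t$. In the lossless case this holds for all
real $t$, with $|t|$ in place of $t$.
\end{lemma}

\begin{proof}
Let $m=\exp(k\min\{\dist_\Omega(\cdot,F),R\})$. Multiplication by $m$ preserves
the domain of $A$, and $|\nabla m|\le km$. For $v(t)=e^{tA}v_0$ with $v_0$ in the
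domain, \eqref{diss} gives $\frac{d}{dt}\|mv\|^2\le2k\|mv\|^2$. By density,
$\|me^{tA}\varphi\|\le e^{kt}\|m\varphi\|=e^{kt}\|\varphi\|$. Take $R>t$ and let
$k\to\infty$. In the lossless case the same argument applies to $-A$.
\end{proof}

The magnetic part of $u^0$ solves $(\partial_t^2-\Delta)H^0=-\curl J$. Put
$r=|x-p|>\eta$. The sphere with centre $x$ and radius $r-\sigma$ meets $B$ in a
cap of area $\pi(r-\sigma)(\eta^2-\sigma^2)/r$. The retarded potential therefore
gives, outside $B$,
\begin{equation}\label{dip}
\begin{gathered}
H^0=-\curl\Bigl(\frac{g(t-r)}{r}\,a\Bigr),\qquad
E^0=\int_{-\infty}^t\curl H^0\,dt',\\
g(s)=\frac14\int_{-\eta}^{\eta}(\eta^2-\sigma^2)f(s+\sigma)\,d\sigma .
\end{gathered}
\end{equation}
By Titchmarsh's theorem, $\min\supp g=-\eta$. Formula \eqref{dip} defines a
smooth, divergence free solution of the homogeneous Maxwell system for all
$x\ne p$.

Whenever we use pointwise values of $u$, we mean the sum of this solution and
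$u^s$. This does not change $u$ outside $\overline B$. It makes $u$ a smooth
solution of the homogeneous system, and of the wave equation, in
$(\Omega\setminus\{p\})\times\R$. In that set
\begin{equation}\label{poy}
\partial_te+\nabla\cdot S=0 .
\end{equation}

\subsection{Continuation and the wave front}

\begin{lemma}\label{Lser}
Formula \eqref{ser} holds for every smooth solution of the wave equation in
$K(y,R,\theta)$. For fixed $r$ and $t$, it is the expansion of $w(y+r\omega,t)$
in spherical harmonics.
\end{lemma}

The proof is in the Appendix. We say that a function is \emph{flat} on a set if
it vanishes there with all its derivatives.

\begin{lemma}\label{Lflat}
Let $U\subset\R^3$ be open and let $\Theta:U\to\R$ be locally $1$-Lipschitz. Let
$w$ be a smooth solution of the wave equation in
$\{(x,t):x\in U,\ t<\Theta(x)\}$. Assume that $w$ is flat on
$\{y\}\times\,]-\infty,\theta[$, where $\theta\le\Theta(y)$. If a curve of length
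$\ell$ joins $y$ to $z$ in $U$, then $w$ is flat on
$\{z\}\times\,]-\infty,\theta-\ell[$.
\end{lemma}

\begin{proof}
Choose $R>0$ smaller than the distance from the curve to $\R^3\setminus U$. Then
$w$ is defined in $K(y,R,\theta)$, and it vanishes there by Lemma \ref{Lser}.
This proves the claim if $\ell<R$, and we also have $\theta-\ell\le\Theta(z)$. In
general, divide the curve into arcs shorter than $R$ and repeat the argument.
\end{proof}

The next lemma says that the wave arrives at every point at the earliest possible
time, also in the shadow.

\begin{lemma}\label{Lfront}
Let $x\in\Omega\setminus\overline B$. Every neighbourhood of $x$ contains, for
every $\delta>0$, a point $y$ such that $u(y,t)\ne0$ for some $t<d(x)+\delta$.
\end{lemma}

\begin{proof}
Assume the contrary for some $\delta$, which we may take smaller than
$\dist(D,B)$. Join $x$ to a point $z\in\partial B$ by a curve in
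$\Omega\setminus B$ of length less than $d(x)+\delta/2$. Prolong it along
$\partial B$, by less than $\delta/4$, so that its new end point $z$ satisfies
$(z-p)\times a\ne0$. Lemma \ref{Lflat} in $\Omega\setminus\{p\}$ gives $u(z,t)=0$
for $t<\delta/4$.

For $t<\dist(D,B)$ the free wave has not reached $D$, so $u^s=0$. Thus
\eqref{dip} gives
$$
0=H^0(z,t)=\Bigl(\frac{g'(t-\eta)}{\eta}+\frac{g(t-\eta)}{\eta^2}\Bigr)
\frac{z-p}{\eta}\times a\qquad(t<\delta/4).
$$
Since $g=0$ on $]-\infty,-\eta]$, it follows that $g=0$ on
$]-\infty,-\eta+\delta/4[$. This contradicts $\min\supp g=-\eta$.
\end{proof}

\subsection{The wave near $\partial D$}

\begin{lemma}\label{Ltrace}
Suppose that near a point of $\partial D$ the set $\Omega$ is given by
$x_3>h(x')$ with $h$ Lipschitz, and let $Q$ be a sufficiently small disc around
the corresponding point $x'$. For each $t$, the functions
$u(x',h(x')+\delta,t)$ converge in $L^2(Q)$ as $\delta\downarrow0$. Their norms
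are bounded uniformly for small $\delta$ and bounded $t$. The limit satisfies
\eqref{bc} almost everywhere.
\end{lemma}

The proof is in the Appendix. For these boundary values we have
$$
\nu\cdot(E(t)\times H(s))=-\lambda\,(\nu\times E(t))\cdot(\nu\times E(s))
\quad\text{on }\Gamma,
$$
and the left-hand side is zero on $\partial D\setminus\Gamma$. Hence, almost
everywhere,
\begin{equation}\label{tan}
S\cdot\nu\le0\ \text{ on }\Gamma,\qquad
S\cdot\nu=0\ \text{ on }\partial D\setminus\Gamma,\qquad
Z_{t,s}\cdot\nu=0\ \text{ on }\partial D .
\end{equation}

Cover $\partial D$ by finitely many such coordinate patches. Take smooth
$\zeta_i\ge0$ supported in them, with $\sum\zeta_i\le1$ everywhere and
$\sum\zeta_i=1$ near $\partial D$. Let $\beta$ be smooth and nonincreasing, with
$\beta=1$ on $]-\infty,1/2]$ and $\beta=0$ on $[1,\infty[$. Using the $i$-th
coordinates in the $i$-th term, define on $\Omega$
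$$
\phi_\delta(x)=1-\sum_i\zeta_i(x)\,\beta\Bigl(\frac{x_3-h_i(x')}{\delta}\Bigr).
$$
This function is Lipschitz, takes values in $[0,1]$ and vanishes near
$\partial D$. It tends to $1$ pointwise as $\delta\downarrow0$. We claim that
\begin{equation}\label{flux}
\int_\Omega(S\cdot\nabla\phi_\delta)_+\,dx\longrightarrow0,\qquad
\int_\Omega|Z_{t,s}\cdot\nabla\phi_\delta|\,dx\longrightarrow0,
\end{equation}
and that the first integral is bounded uniformly for bounded $t$.

Indeed, the terms of $\nabla\phi_\delta$ that contain $\nabla\zeta_i$ are bounded
and supported in a layer of width $O(\delta)$. Their contribution tends to zero.
The contribution of the other terms to the first integral is at most
$$
\sum_i\int_0^1|\beta'(\sigma)|\int
\Bigl((\zeta_iS)(x',h_i(x')+\delta\sigma,t)\cdot(-\nabla h_i(x'),1)\Bigr)_+
dx'\,d\sigma .
$$
The vector $(-\nabla h_i,1)$ is a bounded positive multiple of $\nu$. So this
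expression is bounded and tends to zero, by Lemma \ref{Ltrace} and \eqref{tan}.
The second integral is treated in the same way.

\subsection{A lemma on flows}

\begin{lemma}\label{Lflow}
Let $W$ be a smooth vector field on an open set $N\subset\R^n$.

{\rm (i)} Let $V\subset N$ be a Borel set that contains the backward orbit of
each of its points. Then $W\cdot\nabla\chi_V\le0$ in the sense of distributions.
If $V$ also contains the forward orbits, then $W\cdot\nabla\chi_V=0$.

{\rm (ii)} Let $G\subset N$ be an open set with Lipschitz boundary in $N$, and
let $W$ be tangent to $N\cap\partial G$ almost everywhere. Then no integral curve
of $W$ in $N$ that starts in $G$ reaches $\partial G$.
\end{lemma}

\begin{proof}
Let $\Phi_\sigma$ be the local flow of $W$. In (i) we have
$\chi_V\circ\Phi_\sigma\le\chi_V$ for $\sigma>0$, with equality in the second
case. The quotient $(\chi_V\circ\Phi_\sigma-\chi_V)/\sigma$ tends to
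$W\cdot\nabla\chi_V$ in distributions, and (i) follows.

In (ii), the Gauss--Green formula gives $W\cdot\nabla\chi_G=0$. So the derivative
of $\chi_G\circ\Phi_\sigma$ in $\sigma$ vanishes. Locally, and for small
$|\sigma|$, we therefore have $\chi_G\circ\Phi_\sigma=\chi_G$ almost everywhere.
Suppose that a curve first reaches $\partial G$ at $z$. For small $\sigma>0$, the
map $\Phi_{-\sigma}$ sends a whole neighbourhood of $z$ into $G$. That
neighbourhood contains a nonempty open set disjoint from $G$, which is a
contradiction.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We first compare the continued field with the true one.

\begin{proposition}\label{Pcont}
Let the data continue along $\gamma$, with the notation of Definition
\ref{Dcont}.

{\rm (i)} If $\gamma([\alpha,\sigma])\subset\Omega$ and
$\sigma_k\le\sigma\le\sigma_{k+1}$, then $w_k-u^s$ is flat on
$\{\gamma(\sigma)\}\times\,]-\infty,\theta(\sigma)[$.

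{\rm (ii)} Suppose that $\gamma$ first meets $\partial D$ at
$x_*=\gamma(\sigma_*)$, where $\sigma_k<\sigma_*\le\sigma_{k+1}$. Let
$\theta'<\theta(\sigma_*)$. Then $x_*$ has a neighbourhood $N$ such that $w_k$ is
defined on $N\times\,]-\infty,\theta'[$ and equals $u^s$ on
$(N\cap\Omega)\times\,]-\infty,\theta'[$.

{\rm (iii)} Conversely, the data continue along every Lipschitz curve in
$\Omega\setminus B$ that starts on $\partial B$.
\end{proposition}

\begin{proof}
Let $B_k$ be the ball with centre $\gamma(\sigma_k)$ and radius $R_k$. Apply
Lemma \ref{Lflat} to $w_k-u^s$, with $U=\Omega\cap B_k$ and
$\Theta(x)=\theta(\sigma_k)-|x-\gamma(\sigma_k)|$. This gives (i) by induction on
$k$.

For (ii), let $x\in\Omega$ be close to $x_*$ and let $\sigma<\sigma_*$ be close
to $\sigma_*$. A curve of length at most $C|x-\gamma(\sigma)|$ joins
$\gamma(\sigma)$ to $x$ in $\Omega$. Being short, it lies in $B_k$. Use (i) and
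Lemma \ref{Lflat}, and let $\sigma\uparrow\sigma_*$. We find that
$w_k(x,t)=u^s(x,t)$ for $t<\theta(\sigma_*)-C|x-x_*|$. This proves (ii).

For (iii), take $w_k=u^s$, radii smaller than the distance from the curve to $D$,
and a fine subdivision.
\end{proof}

\begin{proposition}\label{Pstay}
If the obstacle is lossless, every energy line lies in $\Omega$ and satisfies
$d(\gamma(t))\le t-t_0$.
\end{proposition}

\begin{proof}
Suppose that $\gamma$ first meets $\partial D$ at time $t_*$. Since
$t_*<\theta(t_*)$, we can apply Proposition \ref{Pcont} (ii) with some
$\theta'>t_*$. The field $u^0+w_k$ is smooth in a full neighbourhood of
$(x_*,t_*)$, and it equals $u$ on the side of $\Omega$. Its values on
$\partial D$ are thus the boundary values of Lemma \ref{Ltrace}.

Let $\tilde e$ and $\tilde S$ be the energy density and the Poynting vector of
this field. We have $\tilde e(x_*,t_*)>0$ by \eqref{ode}. The vector field
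$(\tilde S/\tilde e,1)$ is therefore smooth near $(x_*,t_*)$, and by \eqref{tan}
it is tangent to $\partial D\times\R$ almost everywhere. For $t\le t_*$ close to
$t_*$, the curve $(\gamma(t),t)$ is an integral curve of it that runs from
$\Omega\times\R$ to the boundary. This contradicts Lemma \ref{Lflow} (ii).

So $\gamma$ lies in $\Omega$. The inequality follows from $|\gamma'|\le1$.
\end{proof}

The next proposition says that almost all of the energy can be traced back to the
antenna without touching the obstacle. It holds for all the conditions in
\eqref{bc}.

\begin{proposition}\label{Pfill}
For almost every $(x,t_1)\in(\Omega\setminus\overline B)\times\R$ with
$e(x,t_1)>0$, there is a curve $\gamma:[t_0,t_1]\to\Omega\setminus B$ with
$t_0>0$, $\gamma(t_0)\in\partial B$ and $\gamma(t_1)=x$ that satisfies
\eqref{ode} for the true field.
\end{proposition}

\begin{proof}
The vector field $W=(S,e)$ is smooth on $(\Omega\setminus\{p\})\times\R$, and it
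is divergence free by \eqref{poy}. Let $V$ be the set of points of
$(\Omega\setminus B)\times\R$ whose maximal backward orbit under $W$ does not
meet $B\times\R$. It is relatively closed and contains the backward orbit of each
of its points. By Lemma \ref{Lflow} (i),
$$
\nabla_{x,t}\cdot(\chi_VW)\le0 .
$$
Since $\chi_VW=0$ on $B\times\R$, this holds in all of $\Omega\times\R$.

Fix $R>0$. On $V$ the field $W$ vanishes for $t\le0$, and by Lemma \ref{Lspeed}
it has bounded support for $t\le R$. We may therefore use the test function
$\phi_\delta(x)(R-t)_+$. This gives
$$
\int_{V\cap\{t<R\}}e\,\phi_\delta\,dx\,dt
\le\int_{V\cap\{t<R\}}(R-t)\,S\cdot\nabla\phi_\delta\,dx\,dt
\le R\int_0^R\!\!\int_\Omega(S\cdot\nabla\phi_\delta)_+\,dx\,dt .
$$
By \eqref{flux} the right-hand side tends to zero with $\delta$. Hence $e=0$
almost everywhere on $V$.

Now let $(x,t_1)\notin V$ with $x\in\Omega\setminus\overline B$. Its backward
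orbit enters $B\times\R$, so it is not a stationary point and $W\ne0$ along it.
As $|S|\le e$, this means that $e>0$ along it. We can thus use $t$ as the
parameter, and the orbit satisfies \eqref{ode}. Let $t_0<t_1$ be the last time at
which it lies on $\partial B$. We have $t_0>0$, because $u=0$ on $\partial B$ for
$t\le0$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{T1}]
By Proposition \ref{Pstay} and the continuity of $d$ on $\overline\Omega$, we
have $I_T\ge d$ on $\overline\Omega\setminus\overline B$ and $I_T=\infty$ on $D$.

Let $x\in\Omega\setminus\overline B$ with $d(x)<T/2$, and let $\delta>0$ be
small. By Lemma \ref{Lfront}, $e>0$ on a nonempty open subset of
$$
\{(y,t):|y-x|<\delta,\ t<d(x)+\delta\}.
$$
By Proposition \ref{Pfill}, some point of this subset is the end of a solution of
\eqref{ode} in $\Omega\setminus B$ that starts on $\partial B$. By Proposition
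\ref{Pcont} (iii) and (i), this solution is an energy line. Letting
$\delta\downarrow0$, we get $I_T(x)\le d(x)$.

The function $I_T$ is lower semicontinuous by its definition. The same inequality
therefore holds at the points of $\partial D$ with $d<T/2$. This proves
\eqref{main}.

A point of $\Omega$ with $d<T/2$ has a neighbourhood on which $d<T/2$. A point of
$\partial D$ is a limit of points of $D$. This gives the description of
$\partial D\cap\{d<T/2\}$. Finally, $\partial D$ determines $D$, since $\Omega$
is the unbounded component of $\R^3\setminus\partial D$.
\end{proof}

\begin{remark}
The absence of losses was used only in Proposition \ref{Pstay}. For every
obstacle satisfying \eqref{bc}, we still have $I_T\le d$ at the points outside
$\overline B$ where $d<T/2$.
\end{remark}

\section{Proof of Theorem \ref{T2}}

Clearly (iii) implies (i). The function $I_T$ depends only on the data, so (i)
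implies (ii) by Theorem \ref{T1}. It remains to show that (ii) implies (iii). We
use the doubling of time that is familiar from the boundary control method
\cite{KLS}.

Put $s=T/2$. The interior of $\{d_j<s\}$ is $\Omega_j\cap\{d_j<s\}$. By (ii) this
set is the same for $j=1,2$, and we call it $G$. Let
$\varphi\in C_0^\infty(B)^6$ and $|t|\le s'<s$. By Lemma \ref{Lspeed},
$v(t)=e^{tA_1}\varphi$ vanishes where $d_1>s'$. We regard $v(t)$ as a field on
$\Omega_2$ by putting it equal to zero outside $G$.

We check that $v(t)$ lies in the domain of $A_2$. The open sets $G$ and
$\Omega_2\cap\{d_2>s'\}$ cover $\Omega_2$, and $v(t)$ vanishes on the second. So
both parts of $v(t)$ belong to $H(\mathrm{curl},\Omega_2)$, and their curls are
the extensions by zero of the original ones. The electric part is a limit in
$H(\mathrm{curl},\Omega_1)$ of fields in $C_0^\infty(\Omega_1)^3$. Multiply these
by $\kappa(d_1)$, where $\kappa$ is smooth, equals $1$ on $[0,s']$ and vanishes
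on $[s'',\infty[$ for some $s''\in\,]s',s[$. The products have compact support in
$G$ and have the same limit. Hence the electric part has zero tangential trace on
$\partial D_2$.

Thus $v'=A_2v$, and so $e^{tA_1}\varphi=e^{tA_2}\varphi$ for $|t|<s$. Let
$\varphi'\in C_0^\infty(B)^6$ and $0<t<T$. Since the groups are unitary,
$$
\langle e^{tA_j}\varphi,\varphi'\rangle
=\langle e^{tA_j/2}\varphi,\,e^{-tA_j/2}\varphi'\rangle,
$$
and the right-hand side does not depend on $j$. Density and Duhamel's formula now
give (iii). \qed

\begin{proof}[Proof of Corollary \ref{C1}]
By Theorem \ref{T2}, $E=E_0$ on $B\times\,]0,T_1[$ if and only if $T_1\le2\rho$.
So the support of $t\mapsto(E-E_0)|_B$ begins exactly at $2\rho$. This gives the
upper bound. For a nonzero $h\in L^1(0,T)$ one has the classical formula
$$
\limsup_{\tau\to\infty}\frac1\tau\log\Bigl|\int_0^Te^{-\tau t}h(t)\,dt\Bigr|
=-\min\supp h ;
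$$
see \cite[Section 6.9]{B}. Applying it to the scalar products of $E-E_0$ with
elements of $L^2(B)^3$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The data give $u^s$ on $U\times\,]-\infty,T[$. We follow \eqref{ode} backwards in
time from a point $(x,t_1)\in U\times\,]0,T[$, and continue the data as in
Definition \ref{Dcont}, now starting at $x$. At time $t$ the length travelled is
at most $t_1-t$. The continued field is then available for times less than
$T-t_1+t$, which include $t$. The proofs of Propositions \ref{Pcont} and
\ref{Pstay} apply without change. So these lines stay in $\Omega$, and the
continued field on them is the true one.

Let $L=\inf_Ud$ and let $\delta>0$ be small. By Lemma \ref{Lfront} and
Proposition \ref{Pfill}, some line of this kind with $t_1<L+\delta$ reaches a
point $z\in\partial B$. It yields all derivatives of $u^s$ on
$\{z\}\times\,]-\infty,T-L-\delta[$. We continue further along segments in
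$\overline B$, which lie in $\Omega$ and have length at most $2\eta$. This yields
$u^s$ on $B\times\,]-\infty,T'-\delta[$. Let $\delta\downarrow0$ and apply
Theorem \ref{T1}.
\end{proof}

\begin{remark}\label{Rbi}
The following example shows that the time $2d(x)+\inf_Ud$ required by Corollary
\ref{C2} has the right size. Let $p=0$, $\eta=1/2$, $a=(0,0,1)$, and let $L$ be
large. Let $D_1$ be the perfectly conducting plate
$]-10L,10L[^2\,\times\,]-1,1[$ with two vertical square holes of side $2$,
centred at $0$ and at $(L,0,0)$. Let $D_2$ be obtained by filling the lower half,
$x_3<0$, of the second hole. Let $U$ be the ball of radius $1/2$ centred at
$(L,0,2)$.

By symmetry, the tangential part of $E_1$ vanishes on $x_3=0$. So $u_1$ satisfies
the boundary condition on $\partial D_2$, except on the bottom face of the plug.
Let $\kappa$ be a smooth function that equals $1$ near this face and is supported
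within distance $1/2$ of it. Then $u_2-(1-\kappa)u_1$ solves the problem for
$D_2$ with a source in $\Omega_2\cap\supp\kappa$. This source vanishes for
$t<L-C$, where $C$ is independent of $L$. Its distance from $U$ within $\Omega_2$
is at least $2L-C$. By Lemma \ref{Lspeed}, the two waves agree on $U$ for
$t<3L-2C$. On the other hand, the points $x$ of the plug satisfy
$$
d_1(x)+\dist_{\Omega_1}(x,U)=L+O(1),\qquad 2d_1(x)+\inf_Ud_1=3L+O(1).
$$
\end{remark}

\section{Proof of Theorem \ref{T3}}

\noindent{\it Step 1. Reciprocity paths stay in $\Omega$.}
Suppose that a path first meets $\partial D$ at $x_*=\gamma(\sigma_*)$, arriving
along an arc with parameters $t,s$. We have $t,s<\theta(\sigma_*)$. By
Proposition \ref{Pcont} (ii), the field $Z_{t,s}$ formed from $u^0+w_k$ is smooth
in a neighbourhood of $x_*$ and agrees with the true one on the side of $\Omega$.
By \eqref{tan} it is tangent to $\partial D$ almost everywhere. This contradicts
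Lemma \ref{Lflow} (ii).

Hence $O_T\subset\Omega$. By Proposition \ref{Pcont} (i) and (iii), the
reciprocity paths are exactly the paths of the true fields $Z_{t,s}$ in
$\Omega\setminus B$ that start on $\partial B$ and satisfy the restriction on $t$
and $s$. In particular, $O_T$ increases with $T$.

\medskip
\noindent{\it Step 2. An identity on the set that is not reached.}
Let $O$ be the set of points that can be reached from $B\setminus\{p\}$ by
finitely many arcs of integral curves, in $\Omega\setminus\{p\}$, of the true
fields $Z_{t,s}$ with $t,s\in\R$. It is open. Since $Z_{s,t}=-Z_{t,s}$, it is
invariant under all these flows in both directions.

If $x\in O\setminus\overline B$, then the part of such a path after its last
visit to $\overline B$ is a reciprocity path for large $T$. It is therefore
enough to show that
$$
V=\Omega\setminus(O\cup\{p\})\subset\Omega\setminus B
$$
has measure zero.

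By Lemma \ref{Lflow} (i), $\nabla\cdot(\chi_VZ_{t,s})=\chi_V\nabla\cdot Z_{t,s}$
in $\Omega$. The field $\chi_VZ_{t,s}$ has bounded support. Testing with
$\phi_\delta$ and using \eqref{flux}, we obtain
$\int_V\nabla\cdot Z_{t,s}\,dx=0$. Maxwell's equations give
$$
\nabla\cdot Z_{t,s}
=(\partial_t-\partial_s)\bigl(E(t)\cdot E(s)-H(t)\cdot H(s)\bigr).
$$
So the integral of the last bracket over $V$ is a function of $t+s$. It vanishes
for $t\le0$, and therefore
\begin{equation}\label{equi}
\int_VE(t)\cdot E(s)\,dx=\int_VH(t)\cdot H(s)\,dx\qquad\text{for all }t,s .
\end{equation}

\medskip
\noindent{\it Step 3. The static limit.}
The Laplace transform of $u$ at $\tau>0$ is $\hat f(\tau)(\tau-A)^{-1}b$. Write
$\tau(\tau-A)^{-1}b=(E_\tau,H_\tau)$. The analytic function $\hat f$ is nonzero
along a sequence $\tau\downarrow0$. Taking Laplace transforms of \eqref{equi} in
both variables gives, along that sequence,
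$$
\int_V|E_\tau|^2\,dx=\int_V|H_\tau|^2\,dx .
$$
By the mean ergodic theorem for contraction semigroups on a Hilbert space
\cite[Section 4.3]{ABHN}, $(E_\tau,H_\tau)$ converges in $X$ to the orthogonal
projection of $b$ onto $\ker A$.

If $(E,H)\in\ker A$, then both fields are curl free, and
$\nu\times E=\nu\times H=0$ on $\Gamma$ by \eqref{diss}. Thus $(E,0)$ and $(0,H)$
also belong to $\ker A$. The magnetic part of $b$ is zero, so its projection has
the form $(E_*,0)$. We conclude that $E_*=0$ almost everywhere on $V$.

We have $\curl E_*=0$. Also $(\nabla q,0)\in\ker A$ for
$q\in C_0^\infty(\Omega)$, and so
\begin{equation}\label{gauss}
\int_\Omega E_*\cdot\nabla q\,dx=\int_Ba\cdot\nabla q\,dx .
\end{equation}
Hence the components of $E_*$ are harmonic in the connected set
$\Omega\setminus\overline B$. If $V$ had positive measure, then $E_*$ would
vanish in that set. Taking $q=a\cdot x$ near $\overline B$ in \eqref{gauss}, we
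would get $\int_BE_*\cdot a\,dx=|B|$. Now take $\Psi\in C_0^\infty(\Omega)^3$
equal to $\frac12a\times x$ near $\overline B$. Then
$$
0=\int_\Omega E_*\cdot\curl\Psi\,dx=\int_BE_*\cdot a\,dx ,
$$
which is a contradiction. So $V$ has measure zero.

It follows that $D\subset D_T$ for every $T$, and that $\bigcap_TD_T$ meets
$\Omega$ in a null set. This gives the statements on $D_T$.

\medskip
\noindent{\it Step 4. The boundary condition.}
Once $D$ is known, Proposition \ref{Pcont} gives $u$ in $\Omega\times\R$, and
with it the boundary values. Suppose that $\nu\times E$ and $\nu\times H$ both
vanished for all $t$ on an open piece of $\partial D$. The extension of $u$ by
zero across this piece would solve the homogeneous Maxwell system and vanish for
$t\le0$. It would be a smooth solution of the wave equation, for the same reason
as $u^s$. Lemma \ref{Lflat} would give $u=0$ outside $B$, contrary to Lemma
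\ref{Lfront}.

Thus on each component exactly one of the three conditions in \eqref{bc} is
satisfied. On $\Gamma$, the relation $|\nu\times H|=\lambda|\nu\times E|$
determines $\lambda$ on a subset of positive measure of every open piece. It
therefore determines $\lambda$ everywhere if $\lambda$ is continuous. \qed

\section{Concluding remarks}

The reconstruction is exact, but like any unique continuation it is unstable. We
have not proved a stability estimate or studied a regularized version.

The assumption that the obstacle is a solid body cannot be dropped. By
\eqref{dip}, $E^0$ is normal to the plane through $p$ perpendicular to $a$. A
perfectly conducting screen in this plane, outside $\overline B$, scatters
nothing.

We close with three questions.

$\bullet$ Is an obstacle with the Leontovich condition determined exactly by a
single wave over a finite time? Theorem \ref{T3} gives only enclosures for finite
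$T$. The question is whether a set of positive measure near the obstacle can
satisfy \eqref{equi} on a long but finite time interval.

$\bullet$ The proof of Theorem \ref{T1} uses a conserved energy, continuation at
the speed of propagation, and boundary values in $L^2$. Which other systems can
be treated in this way? In elasticity there are two speeds, and the optimal time
is not clear.

$\bullet$ Energy lines cross the surface of a penetrable obstacle. Is there a
substitute for them in that case?

\section{Appendix}

\subsection{Proof of Lemma \ref{Lser}}

Let $y=0$ and $Y=Y_{lm}$, and put
$$
v(r,t)=r^{-l}\int_{S^2}w(r\omega,t)Y(\omega)\,d\omega .
$$
The Taylor terms of $w$ in $x$ of degree less than $l$, and the term of degree
$l+1$, are orthogonal to $Y$ on $S^2$. So $v$ is smooth up to $r=0$, and
$v_r(0,t)=0$. For a homogeneous polynomial $P$ of degree $l$, Hobson's formula
reads $\int_{S^2}PY\,d\omega=\frac{4\pi}{(2l+1)!!}Y(\nabla)P$. Hence
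$$
v(0,t)=\frac{4\pi}{(2l+1)!!}\,\varphi(t),\qquad
\varphi(t)=(Y(\nabla)w)(0,t).
$$
The wave equation for $w$ becomes the Euler--Poisson--Darboux equation
$$
v_{rr}+\frac{2l+2}{r}\,v_r=v_{tt}.
$$
An integration by parts shows that
$$
\tilde v(r,t)=\frac{2\pi}{2^l\,l!}\int_{-1}^1(1-s^2)^l\varphi(t+rs)\,ds
$$
solves the same equation. Since
$\int_{-1}^1(1-s^2)^l\,ds=2^{l+1}l!/(2l+1)!!$, it has the same value and the same
$r$-derivative as $v$ at $r=0$.

Let $z=v-\tilde v$, $0<r_0<R$ and $t_0+r_0<\theta$. The energy
$$
\int_{|t-t_0|<r_0-r}(z_r^2+z_t^2)\,dt
$$
vanishes at $r=0$. It is nonincreasing in $r$, because $(2l+2)/r>0$. Therefore
$z(r_0,t_0)=0$, which proves \eqref{ser}. \qed

\subsection{Proof of Lemma \ref{Ltrace}}

We use two known results. Let $G$ be a bounded, simply connected Lipschitz domain
with connected boundary. Let $w$, $\curl w$ and $\nabla\cdot w$ belong to
$L^2(G)$, and let $\nu\times w$ or $\nu\cdot w$ belong to $L^2(\partial G)$.

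First, $w=w_1+\nabla q$, where $w_1\in H^1(G)^3$ and $q\in H^1(G)$ is a harmonic
function whose tangential gradient, or normal derivative respectively, belongs to
$L^2(\partial G)$. This is the decomposition used by Costabel \cite{C}. Second,
for such $q$ the gradient has nontangential limits almost everywhere, and its
nontangential maximal function belongs to $L^2(\partial G)$ \cite{JK,Ve}. In both
results the norms are bounded by those of the data.

Near $\partial D$, the fields $E(t)$ and $H(t)$ are divergence free and have
curls in $L^2$. On $\Gamma$ their tangential traces are in $L^2$, with norms
controlled by \eqref{diss}. Where $\nu\times E=0$ we have $\nu\cdot H=0$, because
$H=-\curl\int_0^tE\,dt'$. In the same way, $\nu\cdot E=0$ where $\nu\times H=0$.
After multiplication by a smooth cut-off function, each of the two fields
therefore satisfies the hypotheses above in a small domain $G$ lying over the
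graph of $h$. The relevant norms are bounded by $C(\|u(t)\|+\|Au(t)\|)$.

The traces of $w_1$ on the graphs $x_3=h(x')+\delta$ converge in $L^2$, by the
trace theorem and the continuity of translations in $H^1$. Those of $\nabla q$
converge by dominated convergence, since the vertical approach is nontangential.
The same estimates give the uniform bound. Finally, the vertical translates of
$w$ converge to $w$ locally in $H(\mathrm{curl})$. So the tangential part of the
limit is the tangential trace of $w$, and \eqref{bc} holds almost everywhere.
\qed

\end{document}
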